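\documentclass{amsart}

\usepackage{amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Ultrafilter compactness in ordered spaces]{A short proof of the characterization of\\ ultrafilter compactness in ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Generalized ordered space; ultrafilter compactness, pseudocompactness; (pseudo-)gap; (weak) $[\nu,\nu]$-compactness; decomposable ultrafilter}

\subjclass[2020]{54F05, 54A20, 54D20; 54B10, 06A05}

\begin{abstract}
Lipparini found nine equivalent forms of $D$-compactness for a generalized ordered space, where $D$ is an arbitrary ultrafilter. We give a short, self-contained proof of his theorem. A covering of the space by three sets replaces the classification of $D$-limits, and the nine conditions are then joined in a single cycle of implications.
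\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A linear order can force very different compactness properties to coincide. Results of this kind go back to Gulden, Fleischman and Weston \cite{GFW} and Purisch \cite{Pur}. For \emph{generalized ordered spaces} (\emph{GO spaces}), Garc\'{\i}a-Ferreira and Sanchis \cite{GFS} proved that $D$-pseudocompactness implies $D$-compactness when $D$ is an ultrafilter over $\omega$. Lipparini \cite[Theorem 4.1]{Lip} extended this to all ultrafilters and added seven further equivalent conditions. In particular, a GO space is $D$-compact exactly when it has no gap or pseudo-gap of a type $\nu$ for which $D$ is $\nu$-decomposable.

Here we give a simpler proof of the whole of Lipparini's theorem (Theorem \ref{thm}).

The original proof rests on a classification of $D$-limits \cite[Proposition 3.1]{Lip}. A sequence determines a lower and an upper part of the space, and its limit can lie between them, at the top of the first, or at the bottom of the second. Once these cases are understood, a further case analysis shows that a sequence with no limit yields a gap or a pseudo-gap. The proof also uses complete accumulation points, descending completeness, and results from \cite{Lip12}. For initial $\lambda$-compactness there is a shorter argument in \cite{Lip13}. It too locates the limit, this time as a supremum, after setting aside the essentially constant sequences. Gaps are not treated there, and the version for decomposable ultrafilters is stated without details.

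We never locate the limit. If there is none, then every point has a convex neighborhood which is negligible for the sequence. Such a neighborhood cannot meet both parts, for otherwise three negligible sets would cover the space. So both parts are open, and we have a gap or a pseudo-gap without having to ask which (Lemma \ref{cut}). With this lemma the nine conditions fit into one cycle. Three of its implications are immediate, the other six take a few lines each, and no result on covering properties or decomposability has to be quoted.

What is new is this shortcut and the arrangement of the proof; the ingredients have earlier sources. The two parts, and the fact that the intervals joining them are not negligible, come from \cite[Proposition 3.1]{Lip}. The same cut appears in Saveliev \cite[Lemma 1]{Sav}, as a matter of pure order theory. Negligible neighborhoods are familiar from the proof that ultrafilters converge in compact spaces. In Theorem \ref{thm}, the implication (1) $\Rightarrow$ (2) is classical \cite{GS,Sak}, the argument for (6) $\Rightarrow$ (7) is the standard one \cite{Lip12,Lip13}, and the open sets used in (7) $\Rightarrow$ (3) and (5) $\Rightarrow$ (1) are essentially those of \cite{Lip}.

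\section{Preliminaries} \label{prel}

By a \emph{GO space} we mean a linearly ordered set $X$ carrying a Hausdorff topology in which the convex open sets form a base. The rays $(-\infty,a)$ and $(a,\infty)$ are then open: each $x\neq a$ has a convex neighborhood omitting $a$, and this neighborhood stays on one side of $a$. Reversing the order gives a GO space with the same topology.

Let $D$ be an ultrafilter over $I$. A point $x$ is a \emph{$D$-limit point} of a sequence $(Y_i)_{i\in I}$ of sets if $\{i\in I\mid U\cap Y_i\neq\emptyset\}\in D$ for each neighborhood $U$ of $x$. When $Y_i=\{x_i\}$ for all $i$, we say that $(x_i)_{i\in I}$ \emph{$D$-converges} to $x$. A space is \emph{$D$-compact} if all $I$-indexed sequences of points $D$-converge, and \emph{$D$-pseudocompact} if all $I$-indexed sequences of nonempty open sets have $D$-limit points.

An \emph{open cut} of a GO space $X$ is a pair $(A,B)$ of open sets, possibly empty, such that $A\cup B=X$ and $a<b$ whenever $a\in A$ and $b\in B$. Being complementary, $A$ and $B$ are also closed. The cut is a \emph{gap} if neither $\max A$ nor $\min B$ exists. It is a \emph{pseudo-gap} if $A$ and $B$ are nonempty and exactly one of $\max A$, $\min B$ exists. An infinite cardinal is a \emph{type} of a gap or pseudo-gap if it is the cofinality of $A$ or the coinitiality of $B$.

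If $(A,B)$ is an open cut and $A$ is nonempty with no maximum, then the cofinality $\nu$ of $A$ is an infinite regular cardinal, and $A$ has a strictly increasing cofinal $\nu$-sequence. In this situation $(A,B)$ is a gap or a pseudo-gap of type $\nu$. Up to reversal of the order, all gaps and pseudo-gaps of type $\nu$ are of this form. We write \emph{(pseudo-)gap} to cover both cases.

\section{Sequences which do not $D$-converge} \label{sing}

\begin{lemma} \label{cut}
Suppose that $X$ is a GO space, $D$ is an ultrafilter over $I$, and $(x_i)_{i\in I}$ is a sequence in $X$ which $D$-converges to no point. Then, after reversing the order if necessary, $X$ has an open cut $(A,B)$ such that $A\neq\emptyset$ and
\begin{equation} \label{tails}
\{i\in I\mid x_i\in A \text{ and } x_i>a\}\in D, \quad\text{for every } a\in A.
\end{equation}
In particular, $A$ has no maximum.
\end{lemma}

\begin{proof}
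Call $S\subseteq X$ \emph{small} if $\{i\in I\mid x_i\in S\}\notin D$. Subsets and finite unions of small sets are small, and of two complementary sets exactly one is small. By hypothesis, every point has a small convex neighborhood. Put
\[
A=\{x\in X\mid (-\infty,x] \text{ is small}\},\qquad
B=\{x\in X\mid [x,\infty) \text{ is small}\}.
\]
For every $x$, one of $(-\infty,x]$ and $(x,\infty)$ is small, and so is $\{x\}$. Hence $A\cup B=X$. If $a\in A$ and $b\in B$, then the interval $(a,b)$ is not small, because
\[
X=(-\infty,a]\cup(a,b)\cup[b,\infty).
\]
Therefore $a<b$, and no small convex set contains both $a$ and $b$. So a small convex neighborhood of a point lies in the same part as the point itself, and $(A,B)$ is an open cut.

One of $A$ and $B$ is small. Reversing the order exchanges them, so we may assume that $B$ is small. Then $A\neq\emptyset$, and $(-\infty,a]\cup B$ is small for every $a\in A$. Taking complements gives \eqref{tails}.
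\end{proof}

\section{$D$-compactness, $D$-pseudocompactness and gaps} \label{secth}

The theorem involves a few more notions. Let $\nu$ be an infinite regular cardinal, so that a subset of $\nu$ has cardinality $<\nu$ if and only if it is bounded.

An ultrafilter $D$ over $I$ is \emph{$\nu$-decomposable} if there is $f:I\to\nu$ under which no set of cardinality $<\nu$ has its preimage in $D$. Equivalently,
\begin{equation} \label{dec}
\{i\in I\mid f(i)>\gamma\}\in D,\quad\text{for every }\gamma<\nu.
\end{equation}
As in \cite{Lip}, $K_D^{Reg}$ denotes the set of infinite regular $\nu$ for which such an $f$ exists.

A space is \emph{$[\nu,\nu]$-compact} if from any open cover with at most $\nu$ members one can select fewer than $\nu$ which still cover. It is \emph{weakly $[\nu,\nu]$-compact} if one can always select fewer than $\nu$ whose union is dense. A $\nu$-sequence \emph{converges} to $x$ if each neighborhood of $x$ contains all its terms from some index on.

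\begin{theorem}[Lipparini] \label{thm}
Let $X$ be a GO space and let $D$ be an ultrafilter over a set $I$. Then the following are equivalent.
\begin{enumerate}
\item $X$ is $D$-compact.
\item For each $\nu\in K_D^{Reg}$, $X$ is $[\nu,\nu]$-compact.
\item For each $\nu\in K_D^{Reg}$, every strictly increasing $\nu$-sequence in $X$ has a supremum and converges to it, and every strictly decreasing one has an infimum and converges to it.
\item No (pseudo-)gap of $X$ has a type in $K_D^{Reg}$.
\item $X$ is $D$-pseudocompact.
\item For each $\nu\in K_D^{Reg}$, $X$ is weakly $[\nu,\nu]$-compact.
\item For each $\nu\in K_D^{Reg}$ and each sequence $(O_\gamma)_{\gamma<\nu}$ of nonempty open sets, there is a point all of whose neighborhoods meet $O_\gamma$ for $\nu$ many indices $\gamma$.
\item $X$ is $D'$-compact whenever $D'$ is an ultrafilter with $K_{D'}^{Reg}\subseteq K_D^{Reg}$.
\item $X$ is $D'$-pseudocompact whenever $D'$ is an ultrafilter with $K_{D'}^{Reg}\subseteq K_D^{Reg}$.
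\end{enumerate}
The equivalence persists if {\rm(7)} is restricted to pairwise disjoint sequences, or to sequences which are (strictly) decreasing under inclusion.
\end{theorem}

\begin{proof}
We follow the cycle
\[
(1)\Rightarrow(2)\Rightarrow(6)\Rightarrow(7)\Rightarrow(3)\Rightarrow(4)\Rightarrow(8)\Rightarrow(9)\Rightarrow(5)\Rightarrow(1),
\]
and we derive (3) from each restricted form of (7), which also proves the last assertion. No condition is affected by reversing the order, so we do this freely.

\smallskip

(1) $\Rightarrow$ (2) Let $f:I\to\nu$ satisfy \eqref{dec}, and suppose that $(U_\gamma)_{\gamma<\nu}$ is an open cover with no subcover of cardinality $<\nu$. Pick $y_\gamma\notin\bigcup_{\delta<\gamma}U_\delta$. The sequence $(y_{f(i)})_{i\in I}$ $D$-converges to a point of some $U_\delta$. But $y_{f(i)}\notin U_\delta$ whenever $f(i)>\delta$, and this happens on a set in $D$, a contradiction.

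\smallskip

(2) $\Rightarrow$ (6) is immediate.

\smallskip

(6) $\Rightarrow$ (7) Suppose that (7) fails for $(O_\gamma)_{\gamma<\nu}$. For $\delta<\nu$, let $V_\delta$ be the union of all open sets disjoint from $\bigcup_{\gamma\geq\delta}O_\gamma$. Every point has a neighborhood meeting $O_\gamma$ only for a bounded set of indices, so the $V_\delta$ cover $X$. They increase with $\delta$, so any fewer than $\nu$ of them lie in a single $V_\delta$. This set misses $O_\delta$, hence is not dense, contrary to (6).

\smallskip

(7) $\Rightarrow$ (3) Let $(a_\gamma)_{\gamma<\nu}$ be strictly increasing, and put $W_\gamma=(a_{2\gamma},a_{2\gamma+2})$, where $2\gamma<\nu$ is the ordinal product. These sets are open, nonempty and pairwise disjoint, so the sets $\bigcup_{\delta\geq\gamma}W_\delta$ are open, nonempty and strictly decreasing. Applying (7) to either sequence, we get a point $x$ all of whose neighborhoods meet $W_\gamma$ for unboundedly many $\gamma$.

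Let $U$ be a convex neighborhood of $x$, meeting $W_\gamma$, say. If $2\gamma+2\leq\eta<\nu$, then $U$ also meets some $W_\delta$ with $\delta\geq\eta$. Thus $U$ has points on both sides of $a_\eta$, and so $a_\eta\in U$. Hence the sequence converges to $x$. Since rays are open, $x$ can be neither below a term of the sequence nor above an upper bound for it, so $x$ is the supremum.

\smallskip

(3) $\Rightarrow$ (4) Suppose that $(A,B)$ is an open cut and $A$ has cofinality $\nu\in K_D^{Reg}$. By (3), a strictly increasing cofinal $\nu$-sequence in $A$ converges to its supremum. Since $A$ is closed, this supremum belongs to $A$ and is its maximum, which is impossible as $\nu$ is infinite.

\smallskip

(4) $\Rightarrow$ (8) Let $D'$ be an ultrafilter over $I'$ with $K_{D'}^{Reg}\subseteq K_D^{Reg}$, and suppose that $(x_i)_{i\in I'}$ does not $D'$-converge. Take $(A,B)$ from Lemma \ref{cut}. It is a (pseudo-)gap of type $\nu$, the cofinality of $A$. Let $(a_\gamma)_{\gamma<\nu}$ be strictly increasing and cofinal in $A$. If $x_i\in A$, let $f(i)$ be the least $\gamma$ with $x_i\leq a_\gamma$; otherwise let $f(i)=0$. Then $f(i)>\gamma$ whenever $x_i\in A$ and $x_i>a_\gamma$, so \eqref{tails} yields \eqref{dec} for $D'$. Thus $\nu\in K_{D'}^{Reg}\subseteq K_D^{Reg}$, contrary to (4).

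\smallskip

(8) $\Rightarrow$ (9) Choose a point in each of the open sets.

\smallskip

(9) $\Rightarrow$ (5) Take $D'=D$.

\smallskip

(5) $\Rightarrow$ (1) Suppose that $(x_i)_{i\in I}$ does not $D$-converge, and take $(A,B)$ from Lemma \ref{cut}. Put $O_i=A\cap(x_i,\infty)$ if $x_i\in A$, and $O_i=A$ otherwise. These sets are open, and they are nonempty since $A$ is nonempty with no maximum. No point of $B$ is a $D$-limit point of $(O_i)_{i\in I}$, because $B$ is open and misses every $O_i$. If $x\in A$, pick $a\in A$ with $a>x$. The neighborhood $(-\infty,a)$ of $x$ misses $O_i$ for all $i$ in the set displayed in \eqref{tails}, so $x$ is not a $D$-limit point either. This contradicts (5).
\end{proof}

\section{Initial compactness and products} \label{secinit}

We close by recalling how the theorem gives the product result of \cite{Lip13,Lip}, which for the order topology is due to \cite{GFW}. The deduction is the usual one. A space is \emph{initially $\lambda$-compact} if all its open covers with at most $\lambda$ members have finite subcovers.

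\begin{corollary} \label{cor}
If $\lambda$ is an infinite cardinal and the GO spaces $X_j$, $j\in J$, are initially $\lambda$-compact, then so is $\prod_{j\in J}X_j$.
\end{corollary}

\begin{proof}
Let $I$ be the set of finite subsets of $\lambda$, and let $D$ be an ultrafilter over $I$ containing $\{s\in I\mid\alpha\in s\}$ for every $\alpha<\lambda$. Since $|I|=\lambda$, every member of $K_D^{Reg}$ is at most $\lambda$. Each $X_j$ therefore satisfies condition (2) of Theorem \ref{thm}, and so is $D$-compact. As $D$-convergence can be checked coordinatewise, the product is $D$-compact.

Suppose that $(U_\alpha)_{\alpha<\lambda}$ is an open cover of the product with no finite subcover, and pick $x_s\notin\bigcup_{\alpha\in s}U_\alpha$ for $s\in I$. The sequence $(x_s)_{s\in I}$ $D$-converges to a point of some $U_\alpha$. But $x_s\notin U_\alpha$ whenever $\alpha\in s$, a contradiction.
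\end{proof}

\begin{thebibliography}{GFW70}

\bibitem[GFS97]{GFS}
S.~Garc\'{\i}a-Ferreira and M.~Sanchis, \emph{On $C$-compact subsets}, Houston J. Math. \textbf{23} (1997), 65--86.

\bibitem[GFW70]{GFW}
S.~L. Gulden, W.~M. Fleischman, and J.~H. Weston, \emph{Linearly ordered topological spaces}, Proc. Amer. Math. Soc. \textbf{24} (1970), 197--203.

\bibitem[GS75]{GS}
J.~Ginsburg and V.~Saks, \emph{Some applications of ultrafilters in topology}, Pacific J. Math. \textbf{57} (1975), 403--418.

\bibitem[Lip12]{Lip12}
P.~Lipparini, \emph{Some compactness properties related to pseudocompactness and ultrafilter convergence}, Topology Proc. \textbf{40} (2012), 29--51.

\bibitem[Lip13]{Lip13}
P.~Lipparini, \emph{Initial $\lambda$-compactness in linearly ordered spaces}, 2013, arXiv:1306.1715.

\bibitem[Lip15]{Lip}
P.~Lipparini, \emph{Ultrafilter convergence in ordered topological spaces}, Order (2015), doi:10.1007/s11083-015-9365-9. Numbering refers to arXiv:1311.2285.

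\bibitem[Pur73]{Pur}
S.~D. Purisch, \emph{On the orderability of Stone-\v{C}ech compactifications}, Proc. Amer. Math. Soc. \textbf{41} (1973), 55--56.

\bibitem[Sak78]{Sak}
V.~Saks, \emph{Ultrafilter invariants in topological spaces}, Trans. Amer. Math. Soc. \textbf{241} (1978), 79--97.

\bibitem[Sav13]{Sav}
D.~I. Saveliev, \emph{Ultrafilter extensions of linear orders}, 2013, arXiv:1310.4533.

\end{thebibliography}

\end{document}
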